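\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Pleijel's theorem for Schr\"odinger operators by bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the number of nodal domains of the eigenfunctions of $-\Delta+V$ in $\R^d$. Charron and L\'ena showed that Pleijel's asymptotic bound holds for large classes of potentials which grow or vanish at infinity. We give a short proof of their two theorems. It compares the nodal count with the eigenvalue count one cube at a time, and needs no Weyl asymptotics for $-\Delta+V$. The resulting conditions on $V$ are weaker than theirs, do not depend on the dimension, and allow local singularities in both classes.
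\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

We study real eigenfunctions of the Schr\"odinger operator $H_V=-\Delta+V$ in $\R^d$, $d\ge2$. The nodal domains of a continuous function $f$ are the connected components of $\{f\neq0\}$, and we write $\mu(f)$ for their number. The question is how large $\mu(f_n)$ can be when $f_n$ is an eigenfunction for the $n$-th eigenvalue.

\subsection{Past results}

For the Dirichlet Laplacian on a bounded domain, Courant \cite{Cou} proved in 1923 that $\mu(f_n)\le n$. Pleijel \cite{Ple} in 1956 for planar domains, and B\'erard and Meyer \cite{BM} in 1982 in all dimensions, obtained the asymptotic improvement
\begin{equation}\label{eqPleijel}
\limsup_{n\to\infty}\frac{\mu(f_n)}{n}\le\gamma_d\,,\qquad
\gamma_d:=\frac{(2\pi)^d}{w_d\,K_d^{d/2}}=\frac{2^{d-2}d^2\,\Gamma(d/2)^2}{j_{d/2-1}^{\,d}}<1\,.
\end{equation}
Here $w_d$ is the volume of the unit ball, $K_d$ is the first Dirichlet eigenvalue of a ball of volume $1$, and $j_{d/2-1}$ is the first positive zero of the Bessel function $J_{d/2-1}$. The same bound for Neumann eigenfunctions was established, for increasingly general domains, in \cite{Pol,Len,DFV}. Frank and Helffer \cite{FH} recently extended it to some degenerate elliptic operators.

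\medskip

For Schr\"odinger operators, \eqref{eqPleijel} was proved by Charron \cite{Cha} for the harmonic oscillator, and by Charron, Helffer and Hoffmann-Ostenhof \cite{CHH} for a class of radial potentials. Charron and L\'ena \cite{CL} then removed the symmetry assumption.\footnote{The constant in \eqref{eqPleijel} is the one given by the proof in \cite{CL}. The closed formula for it in the introduction of the version cited here is misprinted.} Theirs is the only proof we know of in that generality. It uses partitions of unity and the IMS localization formula to bound $\mu(f_n)$ by a Riemann sum for $\int(\la_n-V)_+^{d/2}$. It then bounds the eigenvalue counting function from below by a second Riemann sum, and estimates the errors in both sums. This is carried out once for growing potentials and once, with a different partition, for vanishing ones.

\subsection{Aim of this paper}

Our purpose is to give a simpler proof of the theorems of \cite{CL}. We use one partition of $\R^d$ into disjoint cubes, independent of the eigenvalue and built in the same way for both classes of potentials. There is no partition of unity on $\R^d$, no localization formula, and no phase-space integral to approximate. The only error term is a number of cubes.

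\subsection{Main results}

Throughout, $V$ is real-valued, belongs to $L^p_{loc}(\R^d)$ for some $p>d/2$, and is of class $C^1$ in $\{|x|>M\}$ for some $M>0$. The constants $a,b,c,C_1,C_2,C_3$ below are positive.

\begin{definition}\label{defA}
We are in \emph{case A} if $a\le b$ and, for $|x|>M$,
\[
C_1|x|^a\le V(x)\le C_2|x|^b\,,\qquad |\nabla V(x)|\le C_3|x|^c\,.
\]
\end{definition}

\begin{definition}\label{defB}
We are in \emph{case B} if $a\le b<2$ and, for $|x|>M$,
\[
-C_1|x|^{-a}\le V(x)\le -C_2|x|^{-b}\,,\qquad |\nabla V(x)|\le C_3|x|^{-c}\,.
\]
\end{definition}

\begin{remark}\label{remc}
In case B we have $c<3$, as noted in \cite{CL}. Indeed, if $c>1$, integrating $\nabla V$ along a ray to infinity gives $C_2|x|^{-b}\le|V(x)|\le C_3|x|^{1-c}/(c-1)$, so that $c\le b+1$.
\end{remark}

We let $H_V$ be the self-adjoint operator associated with the form
\[
q(u):=\int_{\R^d}|\nabla u|^2+Vu^2\,,\qquad u\in\mathcal Q_V:=\left\{u\in H^1(\R^d)\,;\,|V|^{1/2}u\in L^2(\R^d)\right\}.
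\]
The following facts are standard and are recalled in appendix \ref{appA}. In case A, the spectrum consists of eigenvalues $\la_n\to+\infty$. In case B, the essential spectrum is $[0,+\infty)$ and the negative spectrum consists of eigenvalues $\la_n\to0$. We list the $\la_n$, $n\ge1$, in non-decreasing order, repeated according to multiplicity, and $f_n$ denotes an arbitrary real eigenfunction for $\la_n$. Each $f_n$ is continuous on $\R^d$.

\begin{theorem}[Case A]\label{thmA}
In case A, estimate \eqref{eqPleijel} holds provided that
\begin{equation}\label{condA}
\frac1a-\frac1b<\frac12-\frac{c}{3a}\,.
\end{equation}
\end{theorem}

\begin{theorem}[Case B]\label{thmB}
In case B, estimate \eqref{eqPleijel} holds provided that
\begin{equation}\label{condB}
\frac1a-\frac1b<\frac{c}{3a}-\frac12\,.
\end{equation}
\end{theorem}

These statements contain the two main theorems of \cite{CL} (Theorems 1.7 and 1.9 there), which read as follows.

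\begin{corollary}[Charron--L\'ena]
Estimate \eqref{eqPleijel} holds in each of the following situations.
\begin{enumerate}
\item We are in case A, $V\in C^1(\R^d)$, and $\frac da+\frac c{3a}-\frac12<\frac db$.
\item We are in case B, $V$ is $C^1$ except at finitely many poles $x_i$, where $V(x)\sim-c_i|x-x_i|^{-a_i}$ with $c_i>0$ and $0<a_i<2$, and $-\frac da+\frac c{3a}-\frac12>-\frac db$.
\end{enumerate}
\end{corollary}

\begin{proof}
Such poles are locally in $L^p$ when $d/2<p<d/\max a_i$. The two inequalities are \eqref{condA} and \eqref{condB} with the non-negative left-hand side multiplied by $d$, so they imply \eqref{condA} and \eqref{condB}.
\end{proof}

\subsection{Constraints and conditions}

For $a=b$, our conditions on the exponents agree with those of \cite{CL}, and for $a<b$ they are weaker. For instance, $V(x)=|x|^2+|x_1|^{8/3}$ has $(a,b,c)=(2,\frac83,\frac53)$. Condition \eqref{condA} reads $\frac18<\frac29$, whereas \cite{CL} requires $\frac d8<\frac29$, which fails for every $d\ge2$. Theorem \ref{thmA} also covers growing potentials with local singularities, a case left aside in \cite{CL}. We make no claim that \eqref{condA} and \eqref{condB} are optimal.

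\subsection{Outline of the proof}

We cut $\R^d$ into cubes such that, on a cube of side $\ell$, the potential oscillates by $O(\ell^{-2})$; one central cube is set apart to contain the singularities. The energy $\int|\nabla f|^2+(V-\la)f^2$ of an eigenfunction on a nodal domain is zero, so some cube meeting that domain contributes a non-positive amount. We assign the domain to that cube. An estimate on the unit cube (lemma \ref{lemCube}) shows that, for any $\gamma>\gamma_d$, each cube receives at most $\gamma$ times as many domains as it has Dirichlet eigenvalues below $\la$, plus a constant. Summing over the cubes gives proposition \ref{propMain}. It remains to check that the relevant cubes are far fewer than the eigenvalues, which takes a few lines in sections \ref{secA} and \ref{secB}.

\medskip

Several ingredients are borrowed. The scheme is modeled on the Dirichlet--Neumann bracketing of Weyl and Courant \cite[Sec. XIII.15]{RS}. The idea of attaching nodal domains to cubes, the exponent $c/3$ in the size of the cubes, and the central cube all come from \cite{CL}. Lemma \ref{lemCube} is Pleijel's volume argument, applied to arbitrary functions with disjoint supports as in the theory of spectral minimal partitions \cite{HHT}. Reflecting and cutting off before using the Faber--Krahn inequality is L\'ena's device for the Neumann problem \cite{Len}, and our cutoff is the window used for local cosine bases \cite{CM}. What appears to be new is the use of Neumann bracketing for nodal domains, together with the comparison of the two counts on each cube before summing.

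\section{Preliminary results}

\subsection{Classical inequalities}

All cubes are open, and $\ell_Q$ is the side-length of the cube $Q$. We use three classical inequalities.

\medskip

The first is the Faber--Krahn inequality: if $v\in H^1(\R^d)\setminus\{0\}$ vanishes outside a set of finite measure, then
\begin{equation}\label{eqFK}
\|\nabla v\|_2^2\ge K_d\,\big|\{v\ne0\}\big|^{-2/d}\,\|v\|_2^2\,.
\end{equation}

The second says that for each cube $Q$ there is a constant $C_Q$ such that
\begin{equation}\label{eqForm}
\int_Q|V|u^2\le\frac12\int_Q|\nabla u|^2+C_Q\int_Qu^2\qquad\text{for all }u\in H^1(Q)\,.
\end{equation}
It follows from H\"older's inequality and the compactness of the embedding $H^1(Q)\subset L^{2p/(p-1)}(Q)$, which holds because $p>d/2$.

\medskip

The third is Dirichlet bracketing. Let $N(\la):=\sharp\{n\,;\,\la_n<\la\}$, where $\la<0$ in case B, and let
\begin{equation}\label{eqD}
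D(t):=\sharp\left\{k\in\{1,2,\dots\}^d\,;\,\pi^2|k|^2<t\right\}\sim(2\pi)^{-d}w_d\,t^{d/2}\qquad(t\to+\infty)
\end{equation}
be the Dirichlet counting function of the unit cube. For any finite family of disjoint cubes $Q\subset\{|x|>M\}$,
\begin{equation}\label{eqDir}
\sum_QD\Big(\ell_Q^2\big(\la-\sup_QV\big)\Big)\le N(\la)\,.
\end{equation}
To see this, take on each $Q$ the Dirichlet eigenfunctions of $-\Delta$ with eigenvalue less than $\la-\sup_QV$, and extend them by zero. They span a subspace of $\mathcal Q_V$ whose dimension is the left-hand side of \eqref{eqDir}, and whose non-zero elements satisfy $q(u)<\la\|u\|_2^2$. The min-max principle gives \eqref{eqDir}.

\subsection{Rayleigh quotient estimates in a cube}

Let $I:=(0,1)^d$. For $t\in\R$, let $\nu(t)$ be the supremum of the integers $m\ge0$ for which there are non-zero functions $u_1,\dots,u_m\in H^1(I)$ with
\begin{equation}\label{eqNu}
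u_iu_j=0\ \text{ a.e. for }i\ne j\,,\qquad\int_I|\nabla u_i|^2\le t\int_Iu_i^2\,.
\end{equation}
No boundary condition is imposed. The function $\nu$ is non-decreasing. By scaling, the corresponding number for a cube $Q$ is $\nu(\ell_Q^2t)$.

\begin{lemma}\label{lemCube}
For every $\gamma>\gamma_d$ and $A\ge0$, there is a constant $C$ such that
\[
\nu(t+A)\le\gamma D(t)+C\qquad\text{for all }t\in\R\,.
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<\frac12$. Let $h:\R\to[0,1]$ be the continuous function which vanishes outside $(-\delta,1+\delta)$, equals $1$ on $[\delta,1-\delta]$, and is affine on the two remaining intervals. Set $\theta:=\sin(\pi h/2)$. For $0\le s\le\delta$ we have $h(-s)+h(s)=1$ and $h(1-s)+h(1+s)=1$, and therefore
\[
\theta(-s)^2+\theta(s)^2+\theta(2-s)^2=1\qquad\text{for all }s\in[0,1]\,.
\]
Let $\chi(x):=\theta(x_1)\cdots\theta(x_d)$. For a function $g$ on $I$, let $\tilde g$ be its extension to $(-1,2)^d$ by even reflection across the faces, one coordinate after the other. Applying the above identity in each variable gives
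\begin{equation}\label{eqFold}
\int\chi^2\,\tilde g=\int_Ig\qquad\text{for all }g\in L^1(I)\,.
\end{equation}

Let $t\ge0$ and let $u_1,\dots,u_m$ satisfy \eqref{eqNu}, with $\|u_i\|_{L^2(I)}=1$. Even reflection preserves $H^1$ and $\chi$ is Lipschitz, so $v_i:=\chi\tilde u_i$, extended by zero, belongs to $H^1(\R^d)$. Using \eqref{eqFold} with $g=u_i^2$ and $g=|\nabla u_i|^2$, we find
\[
\|v_i\|_2=1\,,\qquad\|\nabla v_i\|_2\le\|\chi\nabla\tilde u_i\|_2+\|\tilde u_i\nabla\chi\|_2\le\sqrt t+C_\delta\,,
\]
where $C_\delta:=3^{d/2}\|\nabla\chi\|_\infty$. By \eqref{eqFK}, each set $\{v_i\ne0\}$ has measure at least $K_d^{d/2}(\sqrt t+C_\delta)^{-d}$. Up to null sets, these sets are disjoint and contained in $(-\delta,1+\delta)^d$. Hence
\[
\nu(t)\le(1+2\delta)^dK_d^{-d/2}\big(\sqrt t+C_\delta\big)^d\,.
\]
Together with \eqref{eqD}, this gives $\limsup_{t\to\infty}\nu(t+A)/D(t)\le(1+2\delta)^d\gamma_d$, which is less than $\gamma$ if $\delta$ is small. Thus $\nu(t+A)\le\gamma D(t)$ for $t$ larger than some $t_0$, and we can take $C=\nu(t_0+A)$.
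\end{proof}

\subsection{Construction of the partition}

Set $\kappa:=c$ in case A and $\kappa:=-c$ in case B. Then $|\nabla V(x)|\le C_3|x|^\kappa$ for $|x|>M$, and $1+\kappa/3>0$ by remark \ref{remc}. Fix an integer $j_0\ge0$ with $2^{j_0}>M$, and let $Q_0:=(-2^{j_0},2^{j_0})^d$.

\begin{lemma}\label{lemPart}
There are a family $\mathcal P$ of disjoint cubes, which fill $\R^d\setminus Q_0$ up to a null set, and constants $A,B$ such that
\begin{enumerate}
\item $\ell_Q^2\,(\sup_QV-\inf_QV)\le A$ for all $Q\in\mathcal P$;
\item for all $R>0$, at most $BR^{d(1+\kappa/3)}$ cubes of $\mathcal P$ are within distance $R$ of the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge j_0$, let $m_j:=\lceil2^{j(1+\kappa/3)}\rceil$. The grid of mesh $\ell_j:=2^j/m_j$ cuts the shell $\{2^j<\max_i|x_i|<2^{j+1}\}$ into at most $(4m_j)^d$ cubes. Let $\mathcal P$ consist of all these cubes. We have $\ell_j^3\le2^{-j\kappa}$, while $|\nabla V|\le C2^{j\kappa}$ on the shell, with $C$ independent of $j$. This gives (1) with $A=C\sqrt d$. Since $m_j\le2\cdot2^{j(1+\kappa/3)}$, we get (2) by summing a geometric series over the shells with $2^j\le R$.
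\end{proof}

\subsection{Nodal count estimates}

Let $P(\la)$ be the number of cubes $Q\in\mathcal P$ with $\inf_QV\le\la$. It is finite for all $\la$ in case A, and for $\la<0$ in case B.

\begin{proposition}\label{propMain}
For every $\gamma>\gamma_d$, there is a constant $C$ such that, for all $n\ge1$,
\[
\mu(f_n)\le\gamma N(\la_n)+C\left(P(\la_n)+1+|\la_n|^{d/2}\right).
\]
\end{proposition}

\begin{proof}
Write $f=f_n$ and $\la=\la_n$. Let $\Om$ be a nodal domain of $f$, and let $u:=f\mathbf 1_\Om$. Since $f$ is continuous and vanishes on $\partial\Om$, we have $f|_\Om\in H^1_0(\Om)$; this requires no regularity of $\Om$ \cite[Th. 9.17 and the remark after it]{Bre}. Thus $u\in\mathcal Q_V$ and $\nabla u=\mathbf 1_\Om\nabla f$. Testing the eigenvalue equation against $u$ gives
\[
\sum_{Q\in\mathcal P\cup\{Q_0\}}\int_Q\left(|\nabla u|^2+(V-\la)u^2\right)=0\,.
\]
Cubes on which $u$ vanishes identically contribute nothing. So there is a cube $Q$ such that
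\begin{equation}\label{eqAssign}
u|_Q\ne0\qquad\text{and}\qquad\int_Q|\nabla u|^2\le\int_Q(\la-V)u^2\,.
\end{equation}
We assign $\Om$ to one such cube, and we let $\mu_Q$ be the number of nodal domains assigned to $Q$. The functions $u$ coming from two different nodal domains have product zero.

\medskip

Let $Q\in\mathcal P$. By \eqref{eqAssign}, $\mu_Q=0$ unless $\inf_QV\le\la$. Moreover, \eqref{eqAssign} and lemmas \ref{lemPart} and \ref{lemCube} give
\[
\mu_Q\le\nu\Big(\ell_Q^2\big(\la-\inf_QV\big)\Big)
\le\nu\Big(\ell_Q^2\big(\la-\sup_QV\big)+A\Big)
\le\gamma D\Big(\ell_Q^2\big(\la-\sup_QV\big)\Big)+C\,,
\]
with $C$ independent of $Q$ and $\la$. Summing over the $P(\la)$ cubes with $\inf_QV\le\la$ and using \eqref{eqDir}, we obtain
\[
\sum_{Q\in\mathcal P}\mu_Q\le\gamma N(\la)+CP(\la)\,.
\]

For $Q=Q_0$, inequalities \eqref{eqAssign} and \eqref{eqForm} give $\int_{Q_0}|\nabla u|^2\le2(\la+C_{Q_0})\int_{Q_0}u^2$. Hence, by lemma \ref{lemCube} and \eqref{eqD},
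\[
\mu_{Q_0}\le\nu\big(2\ell_{Q_0}^2(\la+C_{Q_0})\big)\le C'\big(1+|\la|^{d/2}\big)\,.
\]
Adding the last two estimates completes the proof.
\end{proof}

We have $N(\la_n)\le n$, and $\gamma>\gamma_d$ is arbitrary. Estimate \eqref{eqPleijel} will therefore follow once we know that
\begin{equation}\label{eqGoal}
P(\la)+1+|\la|^{d/2}=o\big(N(\la)\big)
\end{equation}
as $\la\to+\infty$ in case A, and as $\la\to0^-$ in case B. In the next two sections, the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $\la$.

\section{Potentials growing at infinity}\label{secA}

\subsection{Counting cubes and eigenvalues}

Let $\la$ be large. A cube of $\mathcal P$ with $\inf_QV\le\la$ is within distance $(\la/C_1)^{1/a}$ of the origin. By lemma \ref{lemPart},
\begin{equation}\label{eqPA}
P(\la)\lesssim\la^{d\left(\frac1a+\frac c{3a}\right)}\,.
\end{equation}
A single cube suffices to bound $N(\la)$ from below. Define $r\asymp\la^{1/b}$ by $C_2(2\sqrt d\,r)^b=\la/2$. Then $r>M$, and $V\le\la/2$ on $(r,2r)^d$. By \eqref{eqDir} and \eqref{eqD},
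\begin{equation}\label{eqNA}
N(\la)\ge D(r^2\la/2)\gtrsim\la^{d\left(\frac1b+\frac12\right)}\,.
\end{equation}

\subsection{Completing the proof}

Condition \eqref{condA} says that $\frac1a+\frac c{3a}<\frac1b+\frac12$, so \eqref{eqPA} and \eqref{eqNA} give $P(\la)=o(N(\la))$. Inequality \eqref{eqNA} also gives $1+\la^{d/2}=o(N(\la))$. This proves \eqref{eqGoal} and theorem \ref{thmA}.\qed

\section{Potentials vanishing at infinity}\label{secB}

\subsection{Counting cubes and eigenvalues}

Let $\la<0$ be close to $0$. A cube of $\mathcal P$ with $\inf_QV\le\la$ is within distance $(C_1/|\la|)^{1/a}$ of the origin. By lemma \ref{lemPart},
\begin{equation}\label{eqPB}
P(\la)\lesssim|\la|^{-d\left(\frac1a-\frac c{3a}\right)}\,.
\end{equation}
Define $r\asymp|\la|^{-1/b}$ by $C_2(2\sqrt d\,r)^{-b}=2|\la|$. Then $r>M$, and $\la-V\ge|\la|$ on $(r,2r)^d$. Since $b<2$, we have $r^2|\la|\to\infty$. By \eqref{eqDir} and \eqref{eqD},
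\begin{equation}\label{eqNB}
N(\la)\ge D(r^2|\la|)\gtrsim|\la|^{-d\left(\frac1b-\frac12\right)}\,.
\end{equation}

\subsection{Completing the proof}

Condition \eqref{condB} says that $\frac1a-\frac c{3a}<\frac1b-\frac12$, so \eqref{eqPB} and \eqref{eqNB} give $P(\la)=o(N(\la))$. Moreover, $1+|\la|^{d/2}$ stays bounded while $N(\la)\to\infty$. This proves \eqref{eqGoal} and theorem \ref{thmB}.\qed

\appendix

\section{Standard facts about the operator}\label{appA}

The negative part $V_-$ of the potential is bounded outside $Q_0$. By \eqref{eqForm}, for $C$ large, $q(u)+C\|u\|_2^2$ is therefore comparable to $\|u\|_{H^1}^2+\int V_+u^2$. So $q$ is closed and bounded from below on $\mathcal Q_V$.

\medskip

Compactly supported functions are dense in $\mathcal Q_V$, and on functions supported in a given cube the form norm is equivalent to the $H^1$ norm, again by \eqref{eqForm}. A finite set $X$ has zero capacity when $d\ge2$, so $C_c^\infty(\R^d\setminus X)$ is a form core. Thus $H_V$ is the Friedrichs extension considered in \cite{CL}.

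\medskip

In case A, the embedding $\mathcal Q_V\subset L^2(\R^d)$ is compact, by Rellich's theorem and because $V\to+\infty$ at infinity. Hence $H_V$ has compact resolvent. In case B, multiplication by $|V|^{1/2}$ is compact from $H^1(\R^d)$ to $L^2(\R^d)$, by the embedding used for \eqref{eqForm} and because $V\to0$ at infinity. Weyl's theorem on the essential spectrum \cite[Sec. XIII.4]{RS} then gives $\sigma_{ess}(H_V)=[0,+\infty)$. There are infinitely many negative eigenvalues by \eqref{eqNB}, whose proof uses only the min-max principle.

\medskip

Finally, weak solutions of $-\Delta f+Vf=\la f$ are continuous when $V\in L^p_{loc}$ with $p>d/2$; see \cite[Sec. C.1]{Sim}. Removing finitely many points does not disconnect a domain of $\R^d$, so $\mu(f)$ is the same whether or not poles of $V$ are deleted.

\end{document}
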